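\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ve}{\vec{e}}
\newcommand{\vf}{\vec{f}}
\newcommand{\vg}{\vec{g}}
\newcommand{\vk}{\vec{k}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Inverting the Kac-Ward operator by induction]
{An inductive proof that the fermionic observable inverts the Kac-Ward operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Lis: on a finite planar graph with arbitrary positive
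weights, the inverse Kac-Ward operator is the complex conjugate of the fermionic generating
function. The proof is an induction on the number of edges, based on a recursion shared by
non-backtracking walks and left-most paths. Its only topological input is the sum of the exterior
angles of a simple polygon. The Kac-Ward determinant formula is not used, and comes out as a corollary.
\end{abstract}

\maketitle

\section*{Introduction}
Fermionic observables are sums over contour configurations of the planar Ising model, in which each
configuration carries a phase determined by the winding of a path. Smirnov~\cite{Smir06,Smir10} made
them a basic tool for the study of the critical model. They underlie the proofs of universality on
isoradial graphs by Chelkak and Smirnov~\cite{ChSm}, and of conformal covariance of the energy
density~\cite{HoSm} and of spin correlations~\cite{CHI}. A much older object is the matrix of Kac and
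Ward~\cite{KW}, whose determinant is the square of the generating function of even subgraphs;
see~\cite{Sherman,KLM,Helmuth,LisShort} for proofs and history. Lis~\cite{Lis} showed that the two
are directly related: the entries of the inverse Kac-Ward matrix are fermionic observables.

Several routes to this identity are known. The argument of~\cite{Lis} applies the loop expansion of
Kager, Lis and Meester~\cite{KLM} to an auxiliary graph with crossing edges, and finds the signs from
Whitney's theorem~\cite{Whitney} on self-intersecting curves. Cimasoni~\cite[Theorem~4.5]{Cim}
independently obtained a version for graphs on surfaces. There, configurations are resolved into
disjoint simple curves, and the signs are governed by the quadratic form of a spin structure.
Chelkak, Cimasoni and Kassel~\cite{CCK} derived the identity, together with its multi-point extension,
by expanding Pfaffians over dimer covers of the non-planar terminal graph. Aizenman and
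Warzel~\cite{AW} used a graph zeta function to prove the determinant formula for graphs with crossings,
and to relate the inverse matrix to order-disorder correlations.

In this paper we prove the identity by deleting one edge at a time. The main observation is that the
sum over walks and the sum over configurations satisfy the same two-term recursion, obtained by asking
whether the left-most available edge is taken. To close the recursion one needs the ratio of the
partition functions with and without that edge. This ratio is a diagonal entry of the observable,
so the induction hypothesis supplies it. The argument needs no determinants, Pfaffians or collections
of loops, and it counts no crossings. Nor do we need to know that the phase of a configuration is
independent of how the configuration is resolved into curves, since only the left-most path is ever
considered.

The closest earlier work is~\cite{Lis} itself, and several elementary ingredients come from there:
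the cancellation of a walk against its reversal, the cutting of a walk at a visit to a given edge,
and the sign of a closed left-most path. The angle identity~\eqref{eq:angle} appears there too, in the
study of s-holomorphicity. We prove all of these below. That the angle sum of a polygon suffices for
the \emph{determinant} was shown in~\cite{LisShort}, by a loop expansion and a reduction to trivalent
graphs. Inspecting edges in a prescribed order and discarding them is familiar from Aizenman's random
walk expansion of random currents~\cite{Aiz}. Our contribution is the common recursion and the
induction built on it.

Section~\ref{sec:def} contains the definitions, the theorem and two corollaries.
Section~\ref{sec:iso} recovers, for completeness, the s-holomorphicity of the critical observable.
The proofs are in Section~\ref{sec:proofs}; that of the main theorem is contained in
Section~\ref{sec:mainproof} and uses only the definitions of Section~\ref{sec:def}. We do not revisit
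the convergence of walk expansions on isoradial graphs, which is a separate result of~\cite{Lis}.

\section{The Kac-Ward operator and the fermionic generating function}\label{sec:def}
Let $\G$ be a finite graph drawn in $\C$ with straight edges, any two of which meet at most in a common
endpoint. Subgraphs are identified with sets of edges. A directed edge $\ve$ has tail $t(\ve)$, head
$h(\ve)$, reversal $-\ve$ and underlying undirected edge $e$. We fix positive weights
$x=(x_e)_{e\in\G}$ and put $x(H)=\prod_{e\in H}x_e$ for $H\subset\G$.

\subsection{The operator and its walks}
Write
\[
\angle(\ve,\vg)=\Arg\frac{h(\vg)-t(\vg)}{h(\ve)-t(\ve)}\in(-\pi,\pi]
\]
for the turning angle from $\ve$ to $\vg$. The \emph{Kac-Ward operator} is the matrix $T=\Id-\Lambda$,
indexed by directed edges, where
\[
\Lambda_{\ve,\vg}=\begin{cases}
x_e\,e^{\frac i2\angle(\ve,\vg)} & \text{if $h(\ve)=t(\vg)$ and $\vg\ne-\ve$},\\
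0 & \text{otherwise}.
\end{cases}
\]

A \emph{walk} of length $n\ge0$ is a sequence $\omega=(\ve_0,\dots,\ve_n)$ with
$h(\ve_j)=t(\ve_{j+1})$ and $\ve_{j+1}\ne-\ve_j$ for $0\le j<n$. We call $e_1,\dots,e_{n-1}$ its
\emph{inner} edges. Its total turning and its weight are
\[
\alpha(\omega)=\sum_{j=0}^{n-1}\angle(\ve_j,\ve_{j+1}),\qquad
w(\omega)=e^{\frac i2\alpha(\omega)}\prod_{j=0}^{n-1}x_{e_j},
\]
and $e^{\frac i2\alpha(\omega)}$ is its \emph{phase}. Let $\cW(\ve,\vg)$ be the set of walks from $\ve$
to $\vg$. For such a walk and its reversal $-\omega=(-\ve_n,\dots,-\ve_0)$ we have
\begin{equation}\label{eq:alpha}
\alpha(\omega)\equiv\angle(\ve,\vg)\pmod{2\pi},\qquad \alpha(-\omega)=-\alpha(\omega),
\end{equation}
the latter because no step turns by $\pi$.

Call the weights \emph{small} if $(\Delta-1)\max_e x_e<1$, where $\Delta$ is the maximal degree of $\G$.
In that case the series over walks converge absolutely, and
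\begin{equation}\label{eq:neumann}
T^{-1}_{\ve,\vg}=\sum_{n\ge0}(\Lambda^n)_{\ve,\vg}=\sum_{\omega\in\cW(\ve,\vg)}w(\omega).
\end{equation}

\subsection{Configurations and left-most paths}
A subgraph is \emph{even} if all its degrees are even. For $A\subset\G$ put
\[
Z_A=\sum_{H\subset A,\ H\text{ even}}x(H),\qquad Z=Z_\G .
\]

Let $\vg\ne-\ve$. The \emph{source} is the half of $e$ adjacent to $h(\ve)$, and the \emph{sink} is the
half of $g$ adjacent to $t(\vg)$. Let $\cE(\ve,\vg)$ be the family of those $H\subset\G\setminus\{e,g\}$
for which every vertex of $\G$ has even degree in the union of $H$, the source and the sink. In
particular, $H\in\cE(\ve,\ve)$ means that $e\notin H$ and $H\cup\{e\}$ is even. We set
$\cE(\ve,-\ve)=\emptyset$.

The \emph{left-most path} of $H\in\cE(\ve,\vg)$ starts along the source. At each vertex it chooses,
among the sink and the edges of $H$ not yet used in either direction, the continuation with the largest
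turning angle. It stops once it has chosen the sink. By parity it cannot get stuck earlier, so it defines
a walk $\omega_H\in\cW(\ve,\vg)$. The \emph{fermionic generating function} of~\cite{Lis} is
\begin{equation}\label{eq:F}
F_{\ve,\vg}=\delta_{\ve,\vg}+\frac{x_e}{Z}\sum_{H\in\cE(\ve,\vg)}e^{-\frac i2\alpha(\omega_H)}x(H).
\end{equation}
(In~\cite{Lis} the source and the sink are counted as edges of $H$, with weights $x_e$ and~$1$.)

\subsection{The inverse operator}
The following theorem and its first corollary are Theorem~1.4 and Corollary~1.5 of~\cite{Lis}.

\begin{theorem}\label{thm:main}
For small weights and all directed edges $\ve,\vg$,
\[
\sum_{\omega\in\cW(\ve,\vg)}w(\omega)=\overline{F_{\ve,\vg}}.
\]
\end{theorem}

The proof is given in Section~\ref{sec:mainproof}.

\begin{corollary}\label{cor:inverse}
For all positive weights, $T$ is invertible and $T^{-1}=\overline F$.
\end{corollary}

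\begin{proof}
By~\eqref{eq:neumann} and the theorem, $T\cdot Z\overline F=Z\,\Id$ for small weights. The entries of
both sides are polynomials in $x$, so this holds for all weights. Finally, $Z\ge1$.
\end{proof}

The determinant formula, which is the starting point in~\cite{Lis}, is now a consequence.

\begin{corollary}[Kac-Ward formula]
$\det T=Z^2$.
\end{corollary}

\begin{proof}
Replace $x$ by $sx$ with $s>0$, and denote $s\frac{d}{ds}$ by a prime. By Lemma~\ref{lem:polygon}
below, $Z(1-\overline{F_{\ve,\ve}})$ is the total weight of the even subgraphs containing $e$. Summing
over all directed edges and using Jacobi's formula, we get
\[
\frac{(\det T)'}{\det T}=-\tr(T^{-1}\Lambda)=\tr(\Id-\overline F)=\frac{2Z'}{Z}.
\]
Hence $Z^{-2}\det T$ does not depend on $s$. It tends to $1$ as $s\to0$.
\end{proof}

\section{The critical observable on isoradial graphs}\label{sec:iso}
The statements of this section are also from~\cite{Lis}, and they are not needed for
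Theorem~\ref{thm:main}. Let $\G$ be a finite subgraph of an infinite isoradial graph $\Gamma$. Thus
each edge $e$ and its dual edge are the diagonals of a rhombus. Let $\theta_e$ be the angle between $e$
and a side of this rhombus, and take the critical weights $x_e=\tan(\theta_e/2)$. A vertex of $\G$ is
\emph{interior} if all its edges in $\Gamma$ belong to $\G$.

A function $u\colon\G\to\C$ is \emph{s-holomorphic} at an interior vertex $z$ if, for any two
consecutive edges at $z$, the two values of $u$ have the same orthogonal projection onto the line
$(z-z^*)^{-1/2}\R$. Here $z^*$ is the dual vertex lying between the two edges. Put
\[
\angle(\ve)=\Arg\big(h(\ve)-t(\ve)\big),\qquad \ell_{\ve}=e^{-\frac i2\angle(\ve)}\R,\qquad
Su(\ve)=\sin(\theta_e/2)\Proj\big(u(e);\ell_{\ve}\big),
\]
where $\Proj$ is the orthogonal projection. Note that $\ell_{-\ve}=i\ell_{\ve}$.

\begin{theorem}\label{thm:shol}
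A function $u$ is s-holomorphic at an interior vertex $z$ if and only if $TSu$ vanishes on all directed
edges with head $z$.
\end{theorem}

Section~\ref{sec:sholproof} contains the proof, which is the computation of~\cite{Lis} written in real
coordinates.

\begin{corollary}
Fix $\ve$ and let $\eta=ie^{-\frac i2\angle(\ve)}$. The observable
\[
u(g)=\eta\,\frac{F_{\ve,\vg}+F_{\ve,-\vg}}{\cos(\theta_g/2)}
\]
satisfies $TSu(-\vg)=\eta x_e\delta_{\ve,\vg}$. In particular, it is s-holomorphic at every interior
vertex other than $t(\ve)$.
\end{corollary}

\begin{proof}
By~\eqref{eq:alpha}, $\eta F_{\ve,\vg}\in\ell_{-\vg}$, and so $Su(-\vg)=\eta x_gF_{\ve,\vg}$. Since
$x_k\Lambda_{-\vg,-\vk}=x_g\overline{\Lambda_{\vk,\vg}}$, we obtain
$TSu(-\vg)=\eta x_g(F\overline T)_{\ve,\vg}$. Now apply Corollary~\ref{cor:inverse} and
Theorem~\ref{thm:shol}.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

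\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:mainproof}
The weights are small throughout, so all series may be rearranged. For $A\subset\G$ and directed edges
$\ve,\vg$ of $\G$, which need not lie in $A$, define
\[
W_A(\ve,\vg)=\sum_{\omega}e^{\frac i2\alpha(\omega)}x_{e_1}\cdots x_{e_{n-1}},\qquad
M_A(\ve,\vg)=\sum_{H\in\cE(\ve,\vg),\ H\subset A}e^{\frac i2\alpha(\omega_H)}x(H).
\]
The first sum is over the walks $\omega=(\ve_0,\dots,\ve_n)$ from $\ve$ to $\vg$ with $n\ge1$ and all
inner edges in $A$. The two sides of Theorem~\ref{thm:main} are
$\delta_{\ve,\vg}+x_eW_\G(\ve,\vg)$ and $\delta_{\ve,\vg}+x_eM_\G(\ve,\vg)/Z$. It therefore suffices to
prove that
\begin{equation}\label{eq:claim}
Z_A\,W_A(\ve,\vg)=M_A(\ve,\vg)\qquad\text{for all $A$, $\ve$ and $\vg$.}
\end{equation}

\subsubsection*{Two facts about phases}

\begin{lemma}\label{lem:reversal}
$W_A(\ve,-\ve)=0$.
\end{lemma}

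\begin{proof}
Reversal permutes the walks in this sum and preserves the product of their inner weights.
By~\eqref{eq:alpha}, each phase is $\pm i$ and is conjugated by reversal. So the sum equals its own
negative.
\end{proof}

\begin{lemma}\label{lem:polygon}
If $H\in\cE(\ve,\ve)$, then $e^{\frac i2\alpha(\omega_H)}=-1$.
\end{lemma}

\begin{proof}
View $\omega_H$ as a closed curve based at the midpoint of $e$, and draw a small circle around each
vertex. Whenever the curve enters a circle at $p$ and next leaves it at $q$, replace the part in between
by the chord $pq$. A turn by $\theta$ becomes two turns by $\theta/2$, so the total turning is unchanged.

No edge is used twice, so the chords have distinct endpoints. When the curve passes from $p$ to $q$, the
left-most rule ensures that no unused edge of $H$, nor the sink, meets the open clockwise arc from $p$
to $q$. Every later chord of this circle thus has both ends on the other arc, and misses $pq$. The new
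curve is therefore a simple polygon, and its exterior angles add up to $\pm2\pi$.
\end{proof}

\subsubsection*{The induction}

\begin{proof}[Proof of~\eqref{eq:claim}]
Fix $A$, and assume~\eqref{eq:claim} for all proper subsets of $A$ and all pairs of directed edges.
(For $A=\emptyset$ nothing is assumed.) If $\vg=-\ve$, both sides vanish by Lemma~\ref{lem:reversal},
so let $\vg\ne-\ve$.

\medskip\noindent\emph{Case 1: $e\in A$ or $g\in A$.}
Suppose that $e\in A$, and put $B=A\setminus\{e\}$. Split the even subgraphs of $A$ according to whether
they contain $e$. Lemma~\ref{lem:polygon} and the induction hypothesis give
\begin{equation}\label{eq:Z}
Z_A=Z_B-x_eM_B(\ve,\ve)=Z_B\big(1-x_eW_B(\ve,\ve)\big).
\end{equation}
Next, cut each walk at the first occurrence of $e$ as an inner edge, if there is one:
\[
W_A(\ve,\vg)=W_B(\ve,\vg)+x_eW_B(\ve,\ve)\,W_A(\ve,\vg)+x_eW_B(\ve,-\ve)\,W_A(-\ve,\vg).
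\]
The last term is zero by Lemma~\ref{lem:reversal}, so
$\big(1-x_eW_B(\ve,\ve)\big)W_A(\ve,\vg)=W_B(\ve,\vg)$. Together with~\eqref{eq:Z} and the induction
hypothesis, this yields
\[
Z_AW_A(\ve,\vg)=Z_BW_B(\ve,\vg)=M_B(\ve,\vg)=M_A(\ve,\vg),
\]
where the last equality holds because no member of $\cE(\ve,\vg)$ contains $e$.

If $g\in A$, put $B=A\setminus\{g\}$ and cut at the last occurrence of $g$ as an inner edge. Since
$W_B(-\vg,\vg)=0$, we get $\big(1-x_gW_B(\vg,\vg)\big)W_A(\ve,\vg)=W_B(\ve,\vg)$, and we conclude in the
same way from~\eqref{eq:Z} with $\vg$ in place of $\ve$.

\medskip\noindent\emph{Case 2: $e,g\notin A$.}
Call $\vk$ an \emph{exit} if $t(\vk)=h(\ve)$ and either $k\in A$ or $\vk=\vg$. Note that $-\ve$ is not
an exit. If there are no exits, then both sums in~\eqref{eq:claim} are empty. Otherwise let $\vf$ be
the exit with the largest turning angle from $\ve$, and put $a=e^{\frac i2\angle(\ve,\vf)}$. For every
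other exit $\vk$,
\begin{equation}\label{eq:angle}
\angle(-\vf,\vk)=\angle(\ve,\vk)-\angle(\ve,\vf)+\pi,
\end{equation}
because the two sides agree modulo $2\pi$ and both lie in $(-\pi,\pi)$. Replacing the initial edge $-\vf$
by $\ve$ is a bijection from the walks counted in $W_A(-\vf,\vg)$ to those walks counted in
$W_A(\ve,\vg)$ whose first step is not to $\vf$. By~\eqref{eq:angle}, it multiplies every phase
by~$-ia$.

If $\vf=\vg$, the only other walk is $(\ve,\vg)$, so $W_A(\ve,\vg)=a-iaW_A(-\vg,\vg)=a$. In
$M_A(\ve,\vg)$ the sum is over the even subgraphs $H\subset A$, and each of them has
$\omega_H=(\ve,\vg)$. Thus $M_A(\ve,\vg)=aZ_A$, as required.

If $\vf\ne\vg$, then $f\in A$, and we claim that
\begin{align}
W_A(\ve,\vg)&=a\,x_f\,W_A(\vf,\vg)-ia\,W_A(-\vf,\vg),\label{eq:recW}\\
M_A(\ve,\vg)&=a\,x_f\,M_A(\vf,\vg)-ia\,M_A(-\vf,\vg).\label{eq:recM}
\end{align}
In~\eqref{eq:recW}, the first term accounts for the walks whose first step is to $\vf$, and the second
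for all the others. For~\eqref{eq:recM}, let $H\subset A$.
\begin{itemize}
\item If $f\in H$, then $H\in\cE(\ve,\vg)$ exactly when $H\setminus\{f\}\in\cE(\vf,\vg)$. The left-most
path of $H$ steps from $\ve$ to $\vf$ and continues as the left-most path of $H\setminus\{f\}$. This
gives the first term.
\item If $f\notin H$, then $H\in\cE(\ve,\vg)$ exactly when $H\in\cE(-\vf,\vg)$. By~\eqref{eq:angle}, the
remaining exits are ordered in the same way whether seen from $\ve$ or from $-\vf$. Hence the two
left-most paths differ only in their initial edge. This gives the second term.
\end{itemize}
Since $f\in A$, Case~1 has already established~\eqref{eq:claim} for the set $A$ and the pairs
$(\vf,\vg)$ and $(-\vf,\vg)$. Multiplying~\eqref{eq:recW} by $Z_A$ and comparing with~\eqref{eq:recM},
we obtain it for $(\ve,\vg)$. This completes the induction and the proof of Theorem~\ref{thm:main}.
\end{proof}

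\subsection{Proof of Theorem~\ref{thm:shol}}\label{sec:sholproof}
\begin{proof}
Let $d$ be the degree of $z$. List the edges leaving $z$ counterclockwise as a $d$-periodic sequence
$(\vf_j)_{j\in\Z}$, with increasing arguments $\phi_j$ such that $\phi_{j+d}=\phi_j+2\pi$. Write
\[
s_j=\sin(\theta_{f_j}/2),\qquad c_j=\cos(\theta_{f_j}/2),\qquad
e^{\frac i2\phi_j}u(f_j)=p_j+iq_j
\]
with $p_j,q_j$ real. Then $Su(\vf_j)=s_jp_je^{-\frac i2\phi_j}$ and
$Su(-\vf_j)=is_jq_je^{-\frac i2\phi_j}$. Since $\angle(-\vf_j,\vf_k)=\phi_k-\phi_j-\pi$ for $j<k<j+d$,
and $x_{f_j}=s_j/c_j$, we have
\[
TSu(-\vf_j)=ix_{f_j}e^{-\frac i2\phi_j}\,r_j,\qquad\text{where}\quad
r_j=c_jq_j+\sum_{k=j+1}^{j+d-1}s_kp_k .
\]
The sequences $p$, $q$ and $r$ change sign when the index is shifted by $d$. Let $z^*$ be the dual vertex
between $f_j$ and $f_{j+1}$, so that $\psi=\phi_j+\theta_{f_j}=\phi_{j+1}-\theta_{f_{j+1}}$ is an
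argument of $z^*-z$. Then
\begin{align*}
r_j-r_{j+1}&=(c_jq_j+s_jp_j)-(c_{j+1}q_{j+1}-s_{j+1}p_{j+1})\\
&=\operatorname{Im}\Big(e^{\frac i2\psi}\big(u(f_j)-u(f_{j+1})\big)\Big).
\end{align*}
This vanishes exactly when $u(f_j)$ and $u(f_{j+1})$ have the same projection onto
$ie^{-\frac i2\psi}\R=(z-z^*)^{-1/2}\R$. So $u$ is s-holomorphic at $z$ if and only if $r$ is constant.
As $r_{j+d}=-r_j$, this happens if and only if $r=0$.
\end{proof}

\end{document}
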